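\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\sech}{sech}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Existence and Stability of Localized Coherence in Large Systems of Spatially-Coupled Oscillators with Finite Response Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Restrepo, Ott and Antonsen derived macroscopic equations for spatially coupled phase oscillators with gamma-distributed response times. In simulations they found an apparently stable ``bridge,'' a narrow coherent region surrounded by incoherence. We prove that bridges exist whenever the mean frequency and the mean response time are nonzero, and that there are none without delay. Our main result is that, for every member of their family of response time distributions, there is an open set of parameters for which a bridge on a long ring is nonlinearly stable. For every member except the exponential one, we also obtain stable bridges on the infinite line, where they coexist with stable incoherence. The stable bridges that we construct have small amplitude. No step relies on numerical computation.
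\end{abstract}

\maketitle

{\bf A medium made of many different oscillators can synchronize in one small region while remaining disordered elsewhere. Simulations indicate that a finite response time is enough to produce this behavior, but they cannot distinguish an attractor from a long transient. We answer two questions for the macroscopic equations of such a medium: (1) when do localized coherent states exist, and (2) can they attract all nearby initial conditions?}

\section{Introduction}

Nonlocally coupled oscillators can separate into coherent and incoherent domains \cite{KB}. For large populations, the ansatz of Ott and Antonsen \cite{OA} reduces the study of such states to equations for a local order parameter \cite{Laing09}. Heterogeneous response times can be included in this reduction, and they make the uniform states bistable \cite{LOA}.

Lee, Restrepo, Ott and Antonsen \cite{LROA} combined these ingredients and simulated the resulting equations. Among the patterns they found, the bridge stood out as having no evident counterpart in the complex Ginzburg-Landau equation (CGLE). Laing \cite{Laing11} followed such localized states, and their stability, by numerical continuation. Smirnov et al.\ \cite{Smirnov} found related ``chimera solitons'' in a medium coupled through a diffusing field, using analytic approximations and numerical stability tests. We know of no earlier proof that the equations of Ref.~\cite{LROA} have a stable localized state.

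Our methods draw on the theory of CGLE pulses. The explicit chirped pulse is due to Hocking and Stewartson \cite{HS} and Pereira and Stenflo \cite{PS}. Afendikov and Mielke \cite{AM} studied its bifurcation in reversible systems. Akhmediev and Afanasjev \cite{AA} singled out the case of zero linear gain, in which its amplitude is arbitrary. Stabilization by a quintic term goes back to Thual and Fauve \cite{TF}. Kapitula and Sandstede \cite{KS} proved it near the nonlinear Schr\"odinger (NLS) limit, and showed that one must control eigenvalues emerging from the edge of the continuous spectrum. For recent numerical methods see Ref.~\cite{GZL}.

These results do not apply directly to the oscillator medium, which is nonlocal and has no freely adjustable gain or quintic coefficients. Below we first construct bridges for all nonzero values of the mean frequency and response time. We then locate a curve of parameters on which a small bridge approaches a zero-gain pulse. Near that curve we determine all of the spectrum of the full oscillator equations in the closed right half plane.

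\section{Formulation}

In one dimension the normalized equations of Ref.~\cite{LROA} can be written as
\begin{equation}
\partial_t\alpha=-(1+i\omega_0)\alpha+u-\bar u\alpha^2,\qquad
\frac TN\,\partial_t r_j=r_{j-1}-r_j\quad(1\le j\le N),\qquad
(1-\partial_x^2)u=\kappa r_N .
\label{model}
\end{equation}
Here $r_0=\alpha$, $N=n+1$, $\kappa=k/2>0$, and a bar denotes complex conjugation. In the notation of Ref.~\cite{LROA}, $u=\kappa\eta^*$ and $r_N=r^*$. The response times have density proportional to $\tau^ne^{-N\tau/T}$, with mean $T$ and Laplace transform $H(p)=(1+pT/N)^{-N}$. Conjugation reverses the sign of $\omega_0$, so we take $\omega_0\ge0$. The domain is the line or a ring of length $D$. For $T>0$, Eq.~(\ref{model}) is an ordinary differential equation, with polynomial vector field, for $(\alpha,r_1,\dots,r_N)\in(H^1)^{N+1}$.

A {\it bridge} is a nonzero solution in $H^1$ of the form $\alpha=Z(x)e^{-i\Omega t}$, $u=U(x)e^{-i\Omega t}$, with $Z$ even, $|Z|<1$, and each $r_j$ rotating at the same rate. On a ring, the solutions that we call bridges are close to an explicit localized pulse. A bridge is {\it stable} if every solution starting sufficiently close to it in $(H^1)^{N+1}$ stays close and converges exponentially to a translated and phase-shifted copy of it.

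Put $\delta=\omega_0-\Omega$, $\sigma=\Omega T/N$ and $\rho=|Z|^2$. Then Eq.~(\ref{model}) becomes
\begin{equation}
U=Z\left(\frac1{1-\rho}+\frac{i\delta}{1+\rho}\right),\qquad
U-U''=\kappa H(-i\Omega)Z .
\label{steady}
\end{equation}
The argument of $H(-i\Omega)$ is $\Theta=N\arctan\sigma$. Multiplying the second equation by $\bar U$, integrating and taking the imaginary part gives
\begin{equation}
\tan\Theta=\frac{\delta}{R},\qquad
R=\int\frac{\rho\,dx}{1-\rho}\Big/\int\frac{\rho\,dx}{1+\rho}>1 .
\label{balance}
\end{equation}

Perturbations $e^{pt+iqx}$ of incoherence satisfy $K(p)=1+q^2$, where
\begin{equation}
K(p)=\frac{\kappa H(p)}{p+1+i\omega_0}.
\end{equation}
For $\omega_0,T>0$ the equation $N\arctan\sigma=\arctan\delta$ has a unique solution $\Omega_c\in(0,\omega_0)$. We mark the corresponding values with the subscript $c$. Then $K(-i\Omega_c)=1$ at
\[
\kappa_c=k_c/2=(1+\delta_c^2)^{1/2}(1+\sigma_c^2)^{N/2}.
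\]
For $n=0$, $\omega_0=5$ and $T=1$ this gives $k_c=14.5$, as in Ref.~\cite{LROA}. We define
\begin{equation}
\epsilon=\frac1{\delta_c},\qquad
B=-\frac{K'}{K}(-i\Omega_c)=\frac1{1+i\delta_c}+\frac{T}{1-i\sigma_c},\qquad \re B>0 .
\end{equation}
The pair $(\epsilon,T)$ can replace $(\omega_0,T)$, since $\sigma_c=\tan(N^{-1}\arctan\delta_c)$ and $\omega_0=\delta_c+N\sigma_c/T$.

Finally, define $\beta$, $b$, $\vartheta$, $\nu_0$ and $g$ by
\begin{equation}
\arctan\beta+\arctan\frac\beta2=2\arctan\epsilon,\quad b=1+i\beta,\quad
\vartheta=2\arctan\beta,\quad \nu_0=e^{i\vartheta},\quad g=(1-i\epsilon)^{-2}.
\end{equation}
The chirped pulse \cite{HS,PS}
\begin{equation}
\phi_0(X)=\left[(1+\epsilon^2)\frac{|b+1|}{|b|}\right]^{1/2}\sech^{b}\frac{X}{|b|}
\quad\text{solves}\quad \phi''-\nu_0\phi+g|\phi|^2\phi=0 .
\label{pulse}
\end{equation}
These quantities are smooth in $\epsilon\in\mathbb R$. Near $\epsilon=0$ we have $\beta\sim4\epsilon/3$ and $\vartheta\sim8\epsilon/3$. We write $S=\sech^2X$ and $\langle f_1,f_2\rangle=\re\int\bar f_1f_2\,dX$. The letters $c$ and $C$ denote positive constants.

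\section{Analytical studies and discussions}

\subsection{Existence of ``bridge'' patterns}

\noindent{\bf Theorem 1.} {\it Consider Eq.~(\ref{model}) on the line.

(a) If $T=0$, or if $n=0$ and $\omega_0=0$, there is no bridge for any $k$.

(b) For all $n\ge0$ and $\omega_0,T>0$ there is a smooth family of bridges, defined for small $s>0$. Up to a constant phase,
\begin{equation}
Z(x)=\left(s\,\frac{|b+1|}{|b|}\right)^{1/2}\left[\sech^b\frac{\sqrt s\,x}{|b|}+O(s)\right],\qquad
\frac{k}{k_c}=1+\kappa_1s+O(s^2),\qquad \kappa_1=-\frac{\re(\bar\nu_0B)}{\re B}.
\label{branch}
\end{equation}

(c) For $n=0$ and $\omega_0,T>0$, every bridge has $0<\Omega<\Omega_c$, and the phase waves in both of its tails travel toward it.

(d) For $n=0$, $T>0$ and $0<a<1$, there are bridges for all large $\omega_0$, at suitable $k$, with $|Z(0)|\to a$ as $\omega_0\to\infty$.}

\medskip
Part (c) accounts for the observation in Ref.~\cite{LROA} that bridges absorb waves. At the values $n=0$, $\omega_0=5$, $T=1$ used there, $\beta=(\sqrt{7169}-63)/40$ and $\kappa_1=-\cos\vartheta\approx-0.55$. The branch therefore enters the range $k<k_c$.

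For part (b) we need the real-linear operator
\[
{\cal L}w=w''-\nu_0w+g(2|\phi_0|^2w+\phi_0^2\bar w).
\]
With $\xi=\phi_0+X\phi_0'$, direct differentiation gives
\begin{equation}
{\cal L}(i\phi_0)=0,\qquad {\cal L}\phi_0'=0,\qquad {\cal L}\xi=2\nu_0\phi_0,\qquad {\cal L}(iX\phi_0)=2i\phi_0' .
\label{modes}
\end{equation}

\noindent{\bf Lemma 1.} {\it For every real $\epsilon$, the kernel of ${\cal L}$ on even functions is spanned by $i\phi_0$. Its range has codimension one and does not contain $i\nu_0\phi_0$.}

\medskip
\noindent{\it Proof.} Since $\nu_0\notin(-\infty,0]$, ${\cal L}$ is Fredholm of index zero. Within this proof we rescale $X$ and $\phi_0$ so that $\phi_0=\sech^bX$, $\nu_0=b^2$ and $g=b(b+1)$. For complex $z$ and $j\ge0$,
\begin{equation}
{\cal L}(z\phi_0S^j)=\phi_0\left[4j(j+b)zS^j-(C_jz-2g\re z)S^{j+1}\right],\qquad C_j=2j(2j+1+2b).
\label{rec}
\end{equation}
For $j\ge1$ the map $z\mapsto C_jz-2g\re z$ is invertible, because
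\[
\re\frac{2g}{C_j}=\frac{2(2j+3)+(3-2j)\beta^2}{j[(2j+3)^2+4\beta^2]}<1 .
\]
Let $\psi\ne0$ be even and orthogonal to the range, and put $M_j=\int\bar\psi\phi_0S^jdX$. If $M_1=0$, then Eq.~(\ref{rec}) gives $M_j=0$ for all $j\ge1$. The Weierstrass theorem then gives $\psi=0$. Hence $M_1\neq0$. The case $j=0$ gives $\re(gM_1)=0$, so the cokernel has dimension at most one. This proves the statements about the kernel and the codimension.

Differentiating the pulse equation in $\beta$ gives ${\cal L}\partial_\beta\phi_0=2ib\phi_0-i(2b+1)S\phi_0$. If $M_0=0$, then $\re[i(2b+1)M_1]=0$. But $g$ and $i(2b+1)$ are independent over $\mathbb R$, since $\re[\bar g(2b+1)]=6+3\beta^2$. This would force $M_1=0$, so $M_0\ne0$. By Eq.~(\ref{modes}), $\re(\nu_0M_0)=0$. Therefore $\re(i\nu_0M_0)\ne0$. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem 1.} (a) In both cases Eq.~(\ref{balance}) gives $\delta=\sigma=0$. After a phase rotation $U$ is real, and
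\[
U'^2=\int_0^{U^2}[1-\kappa(1-\rho)]\,dy,\qquad y=\frac{\rho}{(1-\rho)^2}.
\]
The integrand increases strictly with $y$, and the integral vanishes at $x=0$. The integral is therefore negative for small $U\neq0$, which is impossible.

(b) Put $\tilde\epsilon=1/\delta$ and $U=i\delta v$. Equation (\ref{steady}) becomes
\begin{equation}
v=Z\left(\frac1{1+\rho}-\frac{i\tilde\epsilon}{1-\rho}\right),\qquad
v-v''=mZ,\qquad m=(1-i\tilde\epsilon)K(-i\Omega).
\label{veq}
\end{equation}
For small $v$ the first relation can be inverted as $(1-i\tilde\epsilon)Z=v[1+|v|^2f(|v|^2,\tilde\epsilon)]$, where $f$ is smooth and $f(0,\tilde\epsilon)=(1-i\tilde\epsilon)^{-2}$. Set
\begin{equation}
K(-i\Omega)=1-s\nu,\qquad |\nu|=1,\qquad v=\sqrt s\,\phi(X),\qquad X=\sqrt s\,x .
\label{scale}
\end{equation}
Then
\begin{equation}
\phi''-\nu\phi+(1-s\nu)f(s|\phi|^2,\tilde\epsilon)|\phi|^2\phi=0 .
\label{profile}
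\end{equation}
We solve for even $\phi$ and for $\arg\nu$, subject to $\langle i\phi_0,\phi\rangle=0$. We use the $C^2$ norm with weight $e^{c|X|}$, where $c$ is small. By Lemma 1 the linearization at $s=0$ is invertible. Thus $\phi$ and $\nu$ are smooth functions of $(\tilde\epsilon,s)$, also near $\tilde\epsilon=0$.

It remains to solve the first equation in (\ref{scale}) for $\kappa$ and $\Omega$. The derivatives of its left side with respect to $\kappa/\kappa_c$ and $\Omega$ are $1$ and $iB$. These are independent because $\re B>0$. We obtain smooth functions $\kappa(s)$ and $\Omega(s)$, and $\kappa_1=\kappa'(0)/\kappa_c$ and $\Omega_1=\Omega'(0)$ satisfy
\begin{equation}
\kappa_1+iB\Omega_1=-\nu|_{s=0}.
\label{slope}
\end{equation}
This gives Eq.~(\ref{branch}).

(c) Equation (\ref{balance}) gives $\Omega=\omega_0/(1+TR)$, while $\Omega_c=\omega_0/(1+T)$. It also gives $\delta>\sigma>0$, so $K=K(-i\Omega)=\kappa/[(1-i\sigma)(1+i\delta)]$ has negative imaginary part. The tails are asymptotic to a multiple of $\exp(-\sqrt{1-K}\,|x|-i\Omega t)$, with $\im\sqrt{1-K}>0$. Their phase fronts move inward.

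(d) At $\tilde\epsilon=0$, Eq.~(\ref{veq}) reads $v''=v-m(1+\rho)v$, where $\rho$ increases with $y=|v|^2<1/4$. Put $y_a=a^2/(1+a^2)^2$ and $m=y_a/\int_0^{y_a}(1+\rho)dy$. The first integral then gives a positive even homoclinic orbit with $Z(0)=a$. The real part of its linearization has only the odd null vector $v'$. The imaginary part has the null vector $v$, which is not orthogonal to $Z$. With $\arg m$ free, the orbit therefore persists for small $\tilde\epsilon$. It solves Eq.~(\ref{steady}) with $\sigma=\delta/R$, $\kappa=|m|\delta|1-i\sigma|$ and $\omega_0=\delta[1+1/(TR)]$. The last expression is continuous in $\delta$ and tends to infinity with it. \hfill$\square$

\medskip
The construction in (b) also works on the ring $-\ell\le X\le\ell$ for large $\ell$, with $D=2\ell/\sqrt s$. The inverse of $\nu-\partial_X^2$ is bounded in the weighted norm uniformly in $\ell$, and the other terms of the linearization decay exponentially. If the linearization were not uniformly invertible as $\ell\to\infty$, normalized approximate null vectors would converge to a null vector on the line, contradicting Lemma 1. Cutting off $\phi_0$ near $\pm\ell$ leaves a residual $O(e^{-c\ell})$. The contraction principle then gives
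\begin{equation}
(\phi,\nu)=(\phi_0,\nu_0)+O(s+e^{-c\ell}),\qquad |\phi|+|\phi'|\le Ce^{-c|X|}.
\label{ring}
\end{equation}
Equation (\ref{slope}) still holds. We use $\ell=\infty$ to denote the line.

\subsection{Stable bridges and their linearization}

The quantity $\re(\bar\nu_0B)$ is affine in $T$ at fixed $\epsilon$. For small $\epsilon>0$ it is increasing and vanishes at
\begin{equation}
T_*(\epsilon)=\left(\frac{1+\sigma_c^2}{1+\delta_c^2}\right)^{1/2}
\frac{\sin(\vartheta-\arctan\epsilon)}{\cos(\vartheta-\arctan\sigma_c)} .
\end{equation}
Thus $\kappa_1$ decreases through zero at $T_*$. As $\epsilon\to0$,
\begin{equation}
T_*\to\frac5{11}\quad(n=0),\qquad
T_*\sim\frac53(1+\sigma_0^2)\epsilon^2,\quad \sigma_0=\tan\frac{\pi}{2N}\quad(n\ge1).
\label{Tstar}
\end{equation}
In both cases $B/|B|\to-i$. Hence, for small $\epsilon$, we have exactly $B/|B|=-i\nu_0$ at $T=T_*$.

\medskip
\noindent{\bf Theorem 2.} {\it Fix $n\ge0$ and a sufficiently small $\epsilon>0$.

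(a) For every sufficiently large $\ell$ there is a $T$ near $T_*$ with the following property. Every sufficiently long ring carries a stable bridge at some $k$ slightly above $k_c$. Its profile is given by Eq.~(\ref{branch}) with $s=(2\ell/D)^2$ and with $O(s)$ replaced by $O(s+e^{-c\ell})$.

(b) If $n\ge1$, then for every $T>T_*$ sufficiently close to $T_*$ there is a $k<k_c$ at which the line carries a stable bridge. The incoherent state is exponentially stable at the same parameters.

Each of these bridges persists, and remains stable, under all sufficiently small changes of $\omega_0$, $T$, $k$ and (on the ring) $D$.}

\medskip
The proof occupies the rest of this section. In the rotating frame we perturb $U$ by $i\delta\sqrt s\,w$ and treat $w$ and $\bar w$ as independent components $w_1,w_2$, proportional to $e^{\lambda t}$. With $A=\lambda+1+i\delta$, the perturbation $\zeta$ of $Z$ satisfies
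\[
(A+2\bar UZ)\zeta=i\delta\sqrt s\,(w_1+Z^2w_2).
\]
Since $\re(\bar UZ)\ge0$, we can eliminate $\zeta$ and the $r_j$ for all $\lambda$ in a neighborhood of $\re\lambda\ge0$. Putting $\lambda=s\Lambda/|B|$ and $K=K(\lambda-i\Omega)$, we obtain the exact problem
\begin{gather}
{\cal T}(\Lambda)w\equiv w''-{\rm diag}(\gamma_1^2,\gamma_2^2)\,w+Vw=0,\label{pencil}\\
\gamma_1^2=\frac{1-K}{s},\qquad
(Vw)_1=\frac Ks\,\frac{AZ^2w_2-2\bar UZw_1}{A+2\bar UZ}.\nonumber
\end{gather}
The second row is the conjugate of the first, with $\lambda$ left unconjugated and $w_1,w_2$ exchanged. We take $\re\gamma_j\ge0$.

The elimination is analytic and invertible. Consequently $\lambda$ is in the spectrum of the full linearization exactly when ${\cal T}(\Lambda)$ is not invertible, and algebraic multiplicities agree. At fixed $\epsilon$ we have $|V|\le Ce^{-c|X|}$ uniformly for $\re\lambda\ge0$. For bounded $\Lambda$, the problem extends continuously to $s=0$, where
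\begin{equation}
\gamma_1^2=\nu+\frac{B}{|B|}\Lambda,\qquad (Vw)_1=g(2|\phi|^2w_1+\phi^2w_2).
\label{limit}
\end{equation}
Even and odd perturbations can be treated separately.

We will twice use a compactness argument. Let $w$ be a bounded solution of definite parity, and put $\gamma=\gamma_j$. On the line suppose that $\re\gamma>0$ or $\gamma=0$, and let $E=e^{-\gamma X}$. On the ring let $E=\cosh\gamma(\ell-X)$ for even $w$ and $E=\gamma^{-1}\sinh\gamma(\ell-X)$ for odd $w$. The Wronskian of $E$ and $w_j$ vanishes at $\ell$, so
\begin{equation}
Ew_j'-E'w_j=\int_X^\ell E\,(Vw)_j\,dY .
\label{wr}
\end{equation}
On the line, $|E(Y)|\le C|E(X)|$ for $0\le X\le Y\le \ell$. The same holds on the ring provided that
\begin{equation}
|\gamma|\ell\le1\quad\text{or}\quad\re\gamma\ge c|\gamma| .
\label{cond}
\end{equation}
Dividing Eq.~(\ref{wr}) by $E^2$ and integrating gives the first of the bounds
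\begin{equation}
\|w_j\|_\infty\le C|w_j(0)|+C\int_0^\ell Y|Vw|\,dY,\qquad
\|w_j\|_\infty\le\frac{C}{|\gamma_j|}\|Vw\|_{L^1}\quad(|\gamma_j|\ge1).
\label{bounds}
\end{equation}
The second follows from the Green function of $\gamma^2-\partial_X^2$.

Now take a sequence of such solutions with $\|w\|_\infty=1$ and uniform constants. By the second bound, $\gamma_1$ and $\gamma_2$ cannot both tend to infinity. Suppose they are bounded and $V$ converges. The first bound keeps the maximum of $|w|$ on a fixed interval away from zero. A subsequence then converges locally uniformly to a {\it nonzero} bounded solution of the limiting equation. On the line, Eq.~(\ref{wr}) passes to the limit as well.

\subsection{The zero-gain pulse}

We first consider $(T,s,\ell)=(T_*,0,\infty)$. Here
\[
\gamma_1^2=\nu_0(1-i\Lambda),\qquad\gamma_2^2=\bar\nu_0(1+i\Lambda),
\]
and Eq.~(\ref{pencil}) is the eigenvalue problem of ${\cal A}=(i/\nu_0){\cal L}$. Its continuous spectrum touches the imaginary axis at $\pm i$. We must therefore exclude bounded solutions at these points as well as eigenvalues. The following is an edge calculation of the kind introduced in Ref.~\cite{KS}.

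\medskip
\noindent{\bf Lemma 2.} {\it For small $\epsilon>0$ this problem has no nonzero bounded solution with $\re\Lambda\ge0$, $\Lambda\ne0$. The eigenvalue $0$ has algebraic multiplicity two on even functions and one on odd functions. The even null vector $\psi$ of the adjoint of ${\cal A}$ can be normalized so that}
\begin{equation}
\langle\psi,i\phi_0\rangle=0,\qquad\langle\psi,\phi_0\rangle>0,\qquad\langle\psi,\xi\rangle>0 .
\label{psi}
\end{equation}

\noindent{\it Proof.} At $\epsilon=0$, ${\cal A}$ is the linearization of the cubic NLS equation about $\sqrt2\sech X$. Its eigenvalue $0$ is isolated and has algebraic multiplicity two in each parity \cite{W}. For small $\epsilon$, a fixed disc about $0$ thus contains exactly two eigenvalues of each parity.

By Eq.~(\ref{modes}), ${\cal A}(i\phi_0)=0$ and ${\cal A}\xi=2i\phi_0$. So both even eigenvalues are zero, and $\langle\psi,i\phi_0\rangle=0$. By Lemma 1, $\psi$ can be chosen continuous in $\epsilon$. At $\epsilon=0$ we can take $\psi=\phi_0$, and the last two products in (\ref{psi}) equal $4$ and $2$.

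One odd eigenvalue is zero, with eigenvector $\phi_0'$. Call the other $\Lambda_o$. Let $\psi_o$ annihilate $\phi_0'$ and the complementary spectral subspace. It is a left eigenvector for $\Lambda_o$, and it can be chosen continuous in $\epsilon$ with $\psi_o=i\phi_0'$ at $\epsilon=0$. Applying it to ${\cal A}(iX\phi_0)=-2\bar\nu_0\phi_0'$ gives
\[
\Lambda_o=2\sin\vartheta\,\frac{\langle\psi_o,i\phi_0'\rangle}{\langle\psi_o,iX\phi_0\rangle}
=-\frac43\vartheta\,[1+o(1)]<0 .
\]

Suppose now that bounded solutions with $\re\Lambda\ge0$ exist outside this disc along a sequence $\epsilon\downarrow0$. For such $\Lambda$,
\begin{equation}
\gamma_1=0\quad\text{or}\quad-\frac\pi2+\frac\vartheta2\le\arg\gamma_1\le\frac\vartheta2,
\label{quadrant}
\end{equation}
and $\bar\gamma_2$ satisfies the same condition. The compactness argument gives a nonzero solution at $\epsilon=0$ that satisfies Eq.~(\ref{wr}), with finite $\Lambda\ne0$.

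Bounded solutions of Eq.~(\ref{wr}) on $[0,\infty)$ are determined by their value at one large $X$, by the first estimate in (\ref{bounds}) started from that point. At $\epsilon=0$ they are therefore spanned by the explicit solutions \cite{Kaup}
\[
W_1=e^{-\gamma_1X}\big((\gamma_1+\tanh X)^2,\,-S\big),\qquad
W_2=e^{-\gamma_2X}\big(-S,\,(\gamma_2+\tanh X)^2\big),
\]
where $\gamma_1^2+\gamma_2^2=2$. We find
\[
\det[W_1(0),W_2(0)]=\Lambda^2,\qquad \det[W_1'(0),W_2'(0)]=\gamma_1\gamma_2\Lambda^2 .
\]
The limit must thus be even, with $\Lambda=\pm i$. By conjugation we may assume $\Lambda\to-i$. Then $\gamma_1\to0$ and, after normalization, $w\to\Psi=(1-S,-S)$ boundedly and locally uniformly.

Let $V_0$ be the symmetric matrix $V$ at $\epsilon=0$. It satisfies $V_0\Psi=(S'',S''-2S)$. Multiply Eq.~(\ref{pencil}) by $(e^{-\gamma_1X}-S,-S)$, without conjugation, and integrate by parts on $[0,\infty)$. The boundary term at infinity vanishes by Eq.~(\ref{wr}). This leaves
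\begin{equation}
0=-\gamma_1w_1(0)+\int_0^\infty\Big[\gamma_1^2Sw_1+(\gamma_2^2-2)Sw_2+\Psi\cdot(V-V_0)w+(e^{-\gamma_1X}-1)(Vw)_1\Big]dX .
\label{edge}
\end{equation}
The first two terms are $o(\gamma_1)$, since $\Psi_1(0)=0$. Also $\gamma_2^2-2=-4i\beta+O(\beta^2+|\gamma_1|^2)$. To first order, $V-V_0$ is ${\rm diag}(6i\beta S,-6i\beta S)$ plus an antisymmetric matrix, which drops out of $\Psi\cdot(V-V_0)\Psi$. Up to $o(\beta+|\gamma_1|)$, the last three terms are therefore
\[
4i\beta\int_0^\infty S^2dX=\frac83i\beta,\qquad
6i\beta\int_0^\infty S(1-2S)\,dX=-2i\beta,\qquad
-\gamma_1\int_0^\infty XS''dX=-\gamma_1 .
\]
Hence $\gamma_1=\frac23i\beta\,[1+o(1)]$. Since $\beta>0$, this contradicts (\ref{quadrant}). \hfill$\square$

\subsection{Radiation modes of the oscillator medium}

We now fix a small $\epsilon>0$. Constants may depend on $\epsilon$ from here on.

\medskip
\noindent{\bf Lemma 3.} {\it Take bridges with $s>0$ and $(T,s,\ell)\to(T_*,0,\infty)$. Assume that $\kappa<\kappa_c$ on the line, or that $|\kappa/\kappa_c-1|\le2s\ell^{-3}$ on the ring. Then eventually ${\cal T}(\Lambda)$ is invertible for all $\re\Lambda\ge0$ outside any given disc about $0$.}

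\medskip
\noindent{\it Proof.} We first check that $\kappa_c$ is the first instability threshold of incoherence. The roots of
\[
(1+pT/N)^N(p+1+i\omega_0)=\tilde\kappa
\]
have $\re p<0$ at $\tilde\kappa=0$. For $\tilde\kappa>0$, a root $p=-i\Omega$ requires $N\arctan\sigma-\arctan\delta\in2\pi\mathbb Z$. The value $0$ gives $\Omega=\Omega_c$ and $\tilde\kappa=\kappa_c$. Any other value requires $N|\arctan\sigma|>3\pi/2$, so that $N\ge4$ and $|\Omega|>3\Omega_c$. By Eq.~(\ref{Tstar}), $\Omega_c$ is then of order $\epsilon^{-2}$ and exceeds $\delta_c$. Hence $|\sigma|>\sigma_c$, $|\delta|>\delta_c$ and $\tilde\kappa>\kappa_c$.

Thus for $0\le\tilde\kappa\le\kappa_c$ the only root with $\re p\ge0$ is $p_c=-i\Omega_c$, at $\tilde\kappa=\kappa_c$. In particular, incoherence is exponentially stable for $\kappa<\kappa_c$.

Let $K_c$ be $K$ at $\kappa=\kappa_c$. We have shown that $1-K_c(p)\notin(-\infty,0]$ for $\re p\ge0$, $p\ne p_c$. Moreover, $1-K_c\to1$ at infinity, and $1-K_c\sim B(p-p_c)$ near $p_c$ with $\re B>0$. By compactness,
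\[
|\arg(1-K_c)|\le\pi-c,\qquad|1-K_c|\ge c\min(|p-p_c|,1)\qquad(\re p\ge0),
\]
uniformly for $T$ near $T_*$. Now write
\[
\gamma_1^2=\frac{\kappa}{\kappa_c}\,\frac{1-K_c(\lambda-i\Omega)}{s}+\frac{1-\kappa/\kappa_c}{s}.
\]
On the line, $\gamma_1^2$ is nonzero and lies in the sector $|\arg|\le\pi-c$. On the ring it lies within $2\ell^{-3}$ of that sector, so (\ref{cond}) holds for large $\ell$. Since $\Omega-\Omega_c=O(s)$, we also have $|\gamma_1|^2\ge c\min(|\Lambda|,1/s)-C$. The same statements hold for $\gamma_2$.

In both cases ${\cal T}$ is Fredholm of index zero, so it can fail to be invertible only through a null vector. For a sequence of null vectors, the compactness argument shows that $\Lambda$ is bounded and produces a nonzero bounded solution of the problem in Lemma 2. Hence $\Lambda\to0$. \hfill$\square$

\subsection{The amplitude mode}

It remains to examine a small disc about $\Lambda=0$. Put ${\cal A}(\Lambda)=(i/\nu_0){\cal T}(\Lambda)$, where the second row is multiplied by the conjugate factor. For real $\Lambda$ we identify $w$ with $(w,\bar w)$. At the limiting point $(T_*,0,\infty)$ we have ${\cal A}(\Lambda)={\cal A}-\Lambda$.

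By Lemmas 1 and 2, the bordered problem for an even function $w$ and a scalar $d$,
\begin{equation}
{\cal A}(\Lambda)w=d\,\phi_0,\qquad\langle i\phi_0,w\rangle=\langle i\phi_0,i\phi\rangle ,
\end{equation}
is uniquely solvable near that point. On rings we cut off $\phi_0$ and obtain uniform invertibility as for Eq.~(\ref{ring}). The function $d(\Lambda)$ is analytic, is real for real $\Lambda$, and depends continuously on $(T,s,\ell)$, including at $\ell=\infty$. Its zeros are the even eigenvalues, with their multiplicities.

The corresponding function for odd perturbations has a single simple zero in the disc, by Lemma 2 and Rouch\'e's theorem. Translation invariance keeps that zero at $\Lambda=0$.

Phase invariance gives $w=i\phi$ at $\Lambda=0$, so $d=d_1\Lambda+d_2\Lambda^2+\cdots$. At the limiting point $w=i\phi_0+\Lambda\xi/2+O(\Lambda^2)$, up to a multiple of $\Lambda i\phi_0$. There
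\[
d_1=0,\qquad d_2=-\frac{\langle\psi,\xi\rangle}{2\langle\psi,\phi_0\rangle}<0 .
\]
Nearby, $d(\Lambda)/\Lambda$ therefore has exactly one small zero. It is real and {\it has the sign of $d_1$}. If $\hat\psi$ is the even null vector of the adjoint of ${\cal A}(0)$, normalized so that $\hat\psi\to\psi$, then
\begin{equation}
d_1=\frac{\langle\hat\psi,{\cal A}'(0)i\phi\rangle}{\langle\hat\psi,\phi_0\rangle}.
\label{d1}
\end{equation}

{\it On the line}, we differentiate $U''-U+\kappa H(-i\Omega)Z=0$ along the branch, regarding $Z$ as a function of $U$ and $\Omega$. The partial derivative with respect to $\Omega$ is
\[
-i\kappa Z\left[H'(-i\Omega)-\frac{H(-i\Omega)}{1+i\delta+2\bar UZ}\right].
\]
This equals minus the $\lambda$-derivative of the unscaled eigenvalue operator, applied to $iU$ at $\lambda=0$. In scaled variables the differentiated equation therefore reads
\[
\Omega'(s)|B|\,{\cal T}'(0)i\phi=\frac{\kappa'(s)}{\kappa}\,[\phi+O(s)]\qquad\text{modulo the range of }{\cal T}(0).
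\]
By Eq.~(\ref{slope}), $\Omega'(s)|B|\to-1$ at the limiting point. By Eq.~(\ref{psi}), $\langle\psi,(i/\nu_0)\phi_0\rangle=\sin\vartheta\,\langle\psi,\phi_0\rangle$. Hence
\begin{equation}
d_1=-\frac{\kappa'(s)}{\kappa}\,[\sin\vartheta+o(1)] .
\label{d1line}
\end{equation}

{\it On the ring} we need $d_1$ only at $s=0$. Equations (\ref{limit}) and (\ref{slope}) give $\Omega_1|B|\,{\cal T}'(0)i\phi=(\kappa_1+\nu)\phi$. Applying ${\cal T}(0)$ to a cutoff of $\phi+X\phi'$ shows that $\nu\phi$ lies in its range up to $O(e^{-c\ell})$. Hence
\begin{equation}
d_1=-\kappa_1[\sin\vartheta+o(1)]+O(e^{-c\ell}).
\label{d1ring}
\end{equation}

\subsection{Stability on rings and bistability on the line}

For Theorem 2(a), choose $T$ so that the ring coefficient $\kappa_1$ equals $\ell^{-3}$. This is possible with $T\to T_*$ as $\ell\to\infty$, because $\partial_T\kappa_1\ne0$ and $\nu|_{s=0}=\nu_0+O(e^{-c\ell})$. For large $\ell$, Eq.~(\ref{d1ring}) gives $d_1<0$ at $s=0$. By continuity this remains true for small $s>0$. For such $s$ we also have $0<\kappa/\kappa_c-1\le2s\ell^{-3}$, so Lemma 3 applies.

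For Theorem 2(b) we need both $\kappa<\kappa_c$ and $\kappa'(s)>0$. This depends on the second coefficient in
\[
\kappa/\kappa_c=1+\kappa_1s+\kappa_2s^2+O(s^3).
\]
We compute its limit as $\epsilon\to0$.

At $\tilde\epsilon=0$ the profile is real, $\nu=1$ and $m=1-s$. With $y=v^2$ we have $\rho=y+2y^2+5y^3+\cdots$, and
\[
v''=sv-m(y+2y^2+\cdots)v,\qquad v'^2=sy-m\left(\tfrac12y^2+\tfrac23y^3+\cdots\right).
\]
Let $I_j=\int y^jdx$. Computing $\int v'^2dx$ from each of these equations gives
\[
2sI_1=m\left(\tfrac32I_2+\tfrac83I_3\right)+O(s^3I_1).
\]
Since $y=2sS+O(s^2)$ in the weighted norm,
\[
\frac{I_3}{I_1}=\frac{32}{15}s^2+O(s^3),\qquad\frac{I_2}{I_1}=\frac43s-\frac{332}{135}s^2+O(s^3).
\]
The ratio in Eq.~(\ref{balance}) is then
\begin{equation}
R_0(s)=\frac{I_1+3I_2+10I_3}{I_1+I_2+2I_3}+O(s^3)=1+\frac83s+\frac{232}{27}s^2+O(s^3).
\label{R0}
\end{equation}

For $n\ge1$, put $T=\mu(1+\sigma_0^2)\epsilon^2$ and $\delta=(1+h)/\epsilon$. Then $\sigma=\sigma_c-\mu(1+\sigma_0^2)\epsilon h/N$, and $\cot\Theta=\epsilon[1+\mu h+O(\epsilon)]$. Equation (\ref{balance}) and the modulus of the first equation in (\ref{scale}) become
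\begin{equation}
(1+h)(1+\mu h)=R_0(s)+O(\epsilon),\qquad\frac{\kappa}{\kappa_c}=(1-s)(1+h)+O(\epsilon).
\end{equation}
Each remainder is $\epsilon$ times a smooth function of $(\epsilon,\mu,h,s)$, so the Taylor coefficients in $s$ converge as $\epsilon\to0$. At $T=T_*$ we have $\mu\to5/3$. In this limit $h=s+\frac{187}{72}s^2+O(s^3)$, and so
\begin{equation}
\kappa_2\to\frac{115}{72}>0 .
\end{equation}
Thus $\kappa_2>0$ near $T_*$ for our fixed small $\epsilon$.

For $T$ slightly above $T_*$, $\kappa_1$ is small and negative. Choose $s=3|\kappa_1|/(4\kappa_2)$. Then
\[
\frac{\kappa}{\kappa_c}-1=s\left[-\frac{|\kappa_1|}4+O(\kappa_1^2)\right]<0,\qquad
\frac{\kappa'(s)}{\kappa_c}=\frac{|\kappa_1|}2+O(\kappa_1^2)>0 .
\]
Lemma 3 applies, incoherence is stable, and Eq.~(\ref{d1line}) gives $d_1<0$.

In both (a) and (b), the only spectrum of the full linearization in $\re\lambda\ge0$ is now the isolated eigenvalue $0$. It has algebraic multiplicity two, and its eigenvectors generate phase shifts and translations. The linearization is a bounded operator, so the rest of its spectrum is a compact subset of $\re\lambda<0$.

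We apply the generalized principle of linearized stability \cite{PSZ} in the following form. Suppose that a smooth vector field on a Banach space has a finite-dimensional smooth manifold of equilibria. Suppose that at one of them, $0$ is a semisimple eigenvalue whose eigenspace is the tangent space of the manifold, and the remaining spectrum lies in $\re\lambda\le-c$. Then this equilibrium is stable, and nearby solutions converge exponentially to points of the manifold. In the rotating frame, the translates and phase shifts of the smooth profile form such a manifold. This proves that the bridges are stable.

Finally, on even functions $0$ is an algebraically simple eigenvalue. Its eigenvector is the derivative of the rotating-frame vector field with respect to $\Omega$. The implicit function theorem therefore continues the profile and $\Omega$ under small changes of $\omega_0$, $T$ and $k$, and of $D$ after rescaling $x$. The two symmetry eigenvalues remain at $0$, and the rest of the spectrum remains in the open left half plane. This completes the proof of Theorem 2. \hfill$\square$

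\section{Summary and Concluding Remarks}

We have shown that the macroscopic equations of Ref.~\cite{LROA} have true localized attractors. For exponentially distributed response times, the case simulated there, bridges exist on the line for some $k$ if and only if $\omega_0T\ne0$. All of them absorb phase waves, and on long rings some of them are stable. For every other member of the gamma family, a stable bridge can also coexist with stable incoherence on the infinite line.

Two effects produce this stability. First, the bridge absorbs long waves, as expressed by the sign of $\gamma_1$ obtained from Eq.~(\ref{edge}). Second, its frequency changes with its amplitude, and the response time converts that change into a change of gain. For $n\ge1$ this makes a subcritical branch turn around at small amplitude.

The stability theorem has limits. It concerns small bridges, large $\omega_0$ and $k$ near $k_c$, and it treats perturbations within the macroscopic equations. It does not cover the large bridge simulated in Ref.~\cite{LROA} at $\omega_0=5$, $T=1$, $k=13$. For $n=0$ it also does not extend to the line by the same route. In that case the limit $\epsilon\to0$ gives
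\[
\frac{\kappa}{\kappa_c}\to(1-s)R_0\frac{(1+T)^2}{(1+TR_0)^2},
\]
which equals $1-\frac5{36}s^2+O(s^3)$ at $T=5/11$, so the branch bends the wrong way. Stability at large amplitude and the two-dimensional patterns of Ref.~\cite{LROA} are not settled here.

\end{document}
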